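# Hub percolation and the critical line of the quenched Kauffman model in undirected scale-free networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Kauffman model with fixed links and fixed Boolean functions on undirected random graphs, without the annealed approximation. For $P(k)\sim k^{-\gamma}$ with $\gamma=3+\epsilon$, mean-field theory places the transition at a bias $p$ proportional to $\epsilon$. We prove that, for small $\epsilon$, the infinite network is chaotic for all $e^{-c/\epsilon}\le p\le 1/2$ and frozen for $p\le(c\epsilon)^{1/\epsilon}$. The critical bias is therefore $\exp(-\epsilon^{-1+o(1)})$, and the mean-field line is wrong by an exponentially large factor. Both bounds follow from a criterion for general degree distributions, which ties the transition at small $p$ to the percolation of hubs.

---

Random Boolean networks (RBNs) go back to Kauffman's work on gene regulation [1]. They have since become a standard setting in which to ask whether a small perturbation stays local (*frozen phase*) or reaches a finite part of a system (*chaotic phase*).

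An RBN has $N$ nodes with states $\sigma_i(t)\in\{0,1\}$. All nodes are updated simultaneously, each by its own function of its inputs. The entries of the truth tables are drawn once and independently, and equal $1$ with probability $p$. By symmetry we take $0<p\le1/2$. For $k$ inputs per node, Derrida and Pomeau [2] redrew the network at every step and obtained the critical line

$$2p(1-p)\,k=1. \tag{1}$$

This annealed calculation was extended to directed scale-free networks by Aldana [3], and to correlated in- and out-degrees by Lee and Rieger [4].

In an undirected network the inputs of a node are its neighbors. For this case Fronczak, Fronczak and Hołyst [5] derived

$$2p(1-p)\,\frac{\langle k^2\rangle}{\langle k\rangle}=1. \tag{2}$$

Consider the scale-free distribution

$$P(k)=k^{-\gamma}/\zeta(\gamma,m),\qquad k\ge m, \tag{3}$$

where $\zeta(\gamma,m)=\sum_{k\ge m}k^{-\gamma}$. Equation (2) then gives a line that ends at $\gamma=3$, with $p_c\simeq\frac12\zeta(2,m)(\gamma-3)$.

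A later mean-field treatment corrected Eq. (2) near the percolation threshold of the graph [6]. Other approaches keep the graph fixed but redraw the functions [7,8], and this version of the model has been analyzed rigorously on directed graphs [9]. Rigorous results with fixed functions are also known for directed graphs [10,11]. There, over short times, a perturbation rarely returns to a node it has visited. In an undirected graph it can return after two steps, so the same truth tables are consulted again and again.

In this paper we treat the undirected model with nothing redrawn. We derive conditions for both phases for general $P(k)$ and then apply them to Eq. (3). They show that the critical line has an essential singularity at $\gamma=3$. The reason is that a large hub has small clocks among its neighbors, which keep changing its input. The hub thus gets many chances to pass on a perturbation, whereas Eq. (2) gives it one.

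Let the degrees be drawn independently from $P(k)$, with $k\ge1$ and $\langle k\rangle<\infty$, and let the half-links be paired uniformly at random. One trajectory starts from a uniformly random state. A second starts from the same state with each node flipped independently with probability $\delta\le1/2$. If $x(t)$ is the fraction of nodes on which they agree, the damage is

$$D_\delta(t)=\lim_{N\to\infty}\mathbb E\,[1-x(t)].$$

Two neighbors can store a difference forever, so the phases must be distinguished in the limit of small $\delta$. We call the network

$$\textit{frozen}\quad\text{if}\quad\lim_{\delta\to0}\,\sup_t D_\delta(t)=0,$$

$$\textit{chaotic}\quad\text{if}\quad\inf_{\delta>0}\,\liminf_{t\to\infty}\frac1t\sum_{t'<t}D_\delta(t')>0 .$$

For every fixed radius, the neighborhood of a random node converges in distribution to that of the root of a random tree [12]. The root has degree law $P$, and every other node independently has degree law $Q(k)=kP(k)/\langle k\rangle$. Hence $D_\delta(t)$ is the probability that the root is damaged at time $t$. A *branch* is the subtree hanging from a non-root node, called its *top*, together with its functions and initial states. Put

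$$\kappa(a,b)=\sum_{a\le k\le b}(k-1)Q(k).$$

This is the branching ratio of the subgraph formed by the nodes with degrees in $[a,b]$, whose percolation threshold is $\kappa=1$ [13]. Our general result has two parts, in which $0<\eta\le1$ is arbitrary.

> **(I)** Suppose that $\sum_{k>y}Q(k)\le A/y$ for all $y>0$. There is $p_0(A,\eta)>0$ such that the network is frozen if $p\le p_0$ and
> $$\kappa(1/p,\infty)\le1-\eta .$$
>
> **(II)** Suppose that $Q(d),Q(d+1)\ge c_0>0$ for some $d\ge d_*$, where $d_*$ is an absolute constant. There is $c=c(d,c_0,\eta)>0$ such that the network is chaotic if some integer $K\ge1/c$ satisfies
> $$\ln\frac1p\le \frac{c\ln K}{\ln\ln K}\qquad\text{and}\qquad\kappa(K,K^2)\ge1+\eta .$$

We first prove (I), by adapting Flyvbjerg's stable core [14] to reciprocal links. No branch is $0$-locked. A branch is $(n+1)$-*locked* if the function of its top becomes constant when the inputs from its $n$-locked children are set to their locked values. The top then has this constant value at all times $t\ge n+1$, whatever the initial state and whatever its parent does. An $n$-locked branch is also $(n+1)$-locked. Call a branch *free* if it is not locked for any $n$, and let $\theta>0$ be the probability of this.

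If the top has $j$ free children, then $2^{j+1}$ entries of its table remain relevant. Given the branches of its children, it is therefore free with probability

$$\beta_j=1-p^{2^{j+1}}-(1-p)^{2^{j+1}}\le\min\{1,2^{j+1}p\}.$$

For a top of degree $k$, the number $j$ is binomial with parameters $k-1$ and $\theta$. Thus

$$\theta=\mathbb E\beta_j\le\sum_kQ(k)\min\{1,2p(1+\theta)^{k-1}\}.$$

Splitting the sum at $k=2A/\theta$ gives $\theta\le2pe^{2A}+\theta/2$, so $\theta\le A'p$ with $A'=4e^{2A}$.

Since $\beta_j$ depends only on $j$, the free nodes connected to a free top form a Galton–Watson tree. Its mean offspring is

$$\frac{\mathbb E[j\beta_j]}{\theta}\le\sum_k(k-1)Q(k)\min\{1,4p(1+\theta)^{k-2}\}\le4pe^{A'}\sum_{k<1/p}kQ(k)+\kappa(1/p,\infty).$$

The last sum is at most $1+A+A\ln(1/p)$, so the mean is below one for small $p$. The root and the free clusters attached to it then form a finite set, whose outside neighbors are all $n$-locked for some $n$. Consequently the entire trajectory of the root depends on the initial states of a finite random set $\mathcal B$ of nodes. Hence $\sup_tD_\delta(t)\le\mathbb E\min\{1,\delta|\mathcal B|\}\to0$, which proves (I).

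The proof of (II) is longer, because at late times the state of the network is correlated with its truth tables in an unknown way. We will pass a perturbation along chains of hubs that are separated by one-way links, and control the late times by counting all $2^N$ states of the finite network. Throughout, $c$ is small enough, and hence $K$ large enough, for the stated inequalities to hold. We use the notation

$$L=\ln K,\qquad h=\lceil L^3\rceil,\qquad T=\lceil e^{L^5}\rceil,\qquad g=K^{11},\qquad q=2p(1-p).$$

The hypothesis on $p$ reads $p\ge e^{-cL/\ln L}$. In particular, every fixed power of $p$ is much larger than $1/K$.

The first ingredient is a clock whose size is logarithmic in its period.

> **(a)** There are absolute constants $d_*\ge4$ and $C_*$ with the following property. Every prime $r$ has an even multiple $\Pi_r\le C_*r\ln r$ such that, for each residue $\phi$, there is a *clock of type* $(r,\phi)$. This is a Boolean network on a tree, with a specified initial state, at most $C_*\ln r$ nodes and degrees below $d_*$. Its top equals $1$ exactly at the times $t\equiv\phi\pmod{\Pi_r}$.

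To build it, note that a node with a leaf that copies it can use its own state at time $t-1$ to compute its state at time $t+1$. Let $z_0(t)$ be any binary sequence whose period $\ell\ge2$ is a power of two, and put $z_{i+1}(t)=z_i(t+1)\oplus z_i(t-1)$. Then $z_{\ell/2}(t)=z_0(t+\ell/2)\oplus z_0(t-\ell/2)=0$. So $z_0$ is generated by a path of $\ell/2$ nodes with leaves, obeying $z_i(t+1)=z_i(t-1)\oplus z_{i+1}(t)$. By attaching one such path for each binary digit of $t \bmod \ell$, we may let the rule of any node depend on $t\bmod\ell$.

We can now simulate any row of $b$-bit cells with nearest-neighbor rules. Cell $i$ is represented by a node $y_i$, linked to $y_{i\pm1}$ and to $4b$ registers. The registers hold the states of cells $i-1,i,i+1$ and a buffer. A register keeps its value through $z(t+1)=z(t-1)$, and is loaded by copying $y_i$ once at an even and once at an odd time. In one cycle, $y_i$ does three things in turn:

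1. It displays the new bits of its cell, computed from the registers, and these are loaded into the buffer.
2. It transfers the buffer to the registers of its own cell.
3. It exchanges these bits with $y_{i\pm1}$, performing each transfer twice, at times of opposite parity.

The length of the cycle depends only on $b$. We pad it to a power of two, $\ell$.

Finally, take a row of $n=\lfloor\log_2r\rfloor+1$ cells storing a binary number, with a head that travels from the first cell to the last and back in $2n$ steps. On the way out it adds one and compares the result with $r$, whose digits are built into the rules. On the way back it erases the number if the two were equal. A bounded number of bits per cell suffices. The erasing head returns to the first cell once every $2nr$ steps, and a top attached to $y_1$ reports this at one fixed moment of the cycle. This gives $\Pi_r=2nr\ell$. Starting from a later state gives any phase, which proves (a).

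We say that such a device *occurs* in the random network if it is a subgraph whose nodes have degree $d$, the prescribed initial states, and the prescribed rules, which ignore all other inputs. A device with $n$ nodes occurs at the top of a branch with probability at least

$$(c_0\,p^{2^d}/2)^n\ge p^{Bn},\qquad B=2^d+\log_2(2/c_0). \tag{4}$$

A *hub* is a node of degree between $K$ and $K^2$ that is adjacent to the top of a clock of every type $(r,\phi)$ with $r\le L^6$. These inputs determine $t$ modulo the product of the primes up to $L^6$. By Chebyshev's estimate, this product exceeds $4T+1$. Therefore *within any window of $4T+1$ consecutive times, a hub reads disjoint parts of its truth table at different times.*

The second ingredient is a memory, which uses residues modulo primes in the manner of Karp–Rabin fingerprints [15]. An *accumulator of type* $(r,\phi)$, with $r\le K^{12}$, is a node $\alpha$ with a copying leaf, a clock $\chi$ of that type, and one further input $s$. Its rule is

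$$\alpha(t+1)=\alpha(t-1)\oplus[\,s(t)\wedge\chi(t)\,].$$

There are at most $K^{25}$ types. Call a finite set of times *balanced* if it has an even number of elements in every residue class modulo $\Pi_r$, for every prime $r\le K^{12}$.

> **(b)** A nonempty balanced set contained in an interval of length $4T$ has more than $2g$ elements.

Indeed, suppose it has at most $2g$ elements, and fix one of them. Its differences from the others have at most $2g\log_2(4T)\le4K^{11}L^5$ prime factors in total. There are at least $K^{12}/(12L)$ primes up to $K^{12}$, so one of them divides no difference. The fixed element is then alone in its class, a contradiction.

For two signals $s,s'$, let $S$ be the set of times at which they differ, and let $\tau=\min S$. The pair is *live at* $t_*$ if $\tau\in[t_*,t_*+T)$ and $S\cap[0,t]$ is unbalanced for every $t\in[\tau,\tau+T)$. Put

$$\nu_j=\frac{T}{2K^{25}}\Big(\frac q2\Big)^{j-1}.$$

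> **(c)** If a pair is live at $t_*$, then for some type of accumulator the two signals produce different values of $\alpha$ at $\nu_1$ or more times in $[t_*,t_*+2T]$.

To see this, choose a class $(r,\phi)$ in which $S\cap[0,t]$ has odd size for at least $T/K^{25}$ values of $t\in[\tau,\tau+T)$. The size changes only at times $t\equiv\phi\pmod 2$, so at least half of these values satisfy $t\equiv\phi\pmod2$. For each of them $\alpha(t+1)$ differs.

The third ingredient is a one-way link. A *diode* is a node of degree $d+1$ whose function copies one of its inputs. A *source* is a branch whose top is a diode copying one of its children. The trajectory of this top, which we call the *signal* of the source, does not depend on anything outside the branch. A branch is a source with probability at least $c_0p^{2^{d+1}}\ge1/K$. Likewise, since $P(k)\ge Q(k)/k$, diodes have density at least $1/K$.

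We also *mark* each node independently with probability $1/2$. The marks play no role in the dynamics. In a source, let $V_n$ be the set of nodes at depth $n(h+2)$ whose ancestors at depths $h+2,2(h+2),\dots,n(h+2)$ are all marked, counting the node itself. Any given node lies in $V_n$ with probability at most $2^{-n}$. The core of the proof is the following statement.

> **(d)** There are times $t_n$, with $t_0=0$ and $1\le t_{n+1}-t_n\le2T+1$, and maps $\iota_n$ acting on the initial state $X$ of a source, with two properties.
>
> 1. Given the tree, the functions and the marks, $\iota_n$ is an involution. It reads finitely many states, changes only states in $V_n$, and does not use the mark of the top.
> 2. The signals produced by $X$ and $\iota_nX$ are live at $t_n$ with probability at least $K^{-5}$.

We argue by induction. Let $\iota_0$ flip the top. With probability at least $c_0p^{2^d}\ge K^{-5}$, the copied child has degree $d$ and a constant function. Then $S=\{0\}$ and the pair is live at $0$.

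Suppose that $\iota_n$ has been defined, and consider a source with top $u$. A *route* is a self-avoiding path

$$u,\ w_h,\ \dots,\ w_1,\ \alpha,\ u^*$$

that starts along the link copied by $u$. Here the $w_j$ are hubs, $\alpha$ is an accumulator with input $u^*$, and $u^*$ is the top of a source. The route is *usable* if $u^*$ is marked, its two signals under $\iota_n$ agree before $t_n$, and they make $\alpha$ differ at $\nu_1$ or more times in $[t_n,t_n+2T]$. We select the first usable route, in the lexicographic order of input positions. The map $\iota_{n+1}$ applies $\iota_n$ to the source at its end. If there is no usable route, it does nothing.

The sources at the ends of different routes are disjoint. They contain none of the hubs, clocks or accumulators that define the routes. Usability is unchanged when the two signals are exchanged. Hence $X$ and $\iota_{n+1}X$ select the same route, and property 1 follows.

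We next show that usable routes are common. Call a branch *good* if its top has degree in $[K,K^2]$ and its children numbered $2,\dots,\lceil\sqrt K\rceil$ include all the clocks required of a hub. There are at most $L^{13}$ such types. By Eq. (4), a child provides a given one with probability at least $p^{6BC_*\ln L}\ge K^{-1/4}$. So all of them are present with probability $\omega=1-o(1)$ as $K\to\infty$.

The good branches among the children numbered above $\lceil\sqrt K\rceil$ form a Galton–Watson process $Z_i$. It has at most $K^2$ offspring per individual, and its mean is

$$\lambda=\omega\sum_{K\le k\le K^2}\big(k-1-\lceil\sqrt K\rceil\big)Q(k)\ge1+\eta/2 .$$

In particular, the child copied by $u$ is good with probability at least $\lambda/K^2\ge K^{-2}$. Start the process from this child. Its offspring variance is at most $K^2\lambda$, so

$$\frac{\mathbb EZ_{h-1}^2}{(\mathbb EZ_{h-1})^2}\le1+\frac{K^2}{\lambda-1}\le\frac{3K^2}{\eta}.$$

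By the Paley–Zygmund inequality, $Z_{h-1}\ge\lambda^{h-1}/2$ with probability at least $\eta/(12K^2)$.

The first children of these $Z_{h-1}$ hubs have not been examined, and their branches are independent. Consider one of them as a candidate for $\alpha$. Given that it has degree $d$, its own first child is a marked live source with probability at least $K^{-7}$. Given that source, choose a type as in (c). By Eq. (4), the requirements for an accumulator of this type, including the degree of $\alpha$, cost a factor of at least $p^{B(12C_*L+2)}\ge e^{-L^2}$. Since $\lambda^{h-1}/2\ge K^7e^{L^2}$, at least one of the hubs completes a usable route with probability at least $1/2$. Altogether,

$$\Pr(\text{a usable route exists})\ge\frac{\eta}{24K^4}\ge4K^{-5}. \tag{5}$$

Say that $u$ *fails* if it has a usable route but its own pair of signals is not live at any of the three times $t_n+1$, $t_n+1+T$, $t_n+1+2T$. We will prove, however large $t_n$ is, that

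$$\Pr(u\text{ fails})\le2K^{-7}. \tag{6}$$

By Eqs. (5) and (6), the pair is live with probability at least $K^{-5}$ at one of those three times. Taking that time as $t_{n+1}$ completes the induction.

To prove Eq. (6) we return to the network of $N$ nodes. Similar counting arguments are used for random functions with auxiliary input [16] and for local processes on trees [17].

Call a half-link of a node a *port* if it leads to a diode that copies some other link. Give each port an independent sample of the mark and the two signals $(s,s')$ of a source under $\iota_n$. Let the node read $s$ at this port, instead of the state of the diode. Routes are defined as before, but now end at ports. The *reference run* uses $s$ at every port. The *run of* a diode $u$ uses $s'$ at the end of its selected route and $s$ elsewhere.

This modification does not change what a typical diode $u$ sees in the tree behind its copied link. A port leading away from $u$ replaces an independent source, which acts only through its signal. A port leading toward $u$ belongs to a node that is ignored by its parent, and so has no effect on $u$. Failure depends on a neighborhood of fixed radius. By local convergence, the expected fraction of nodes that are failing diodes therefore tends to $\Pr(u\text{ fails})$ times the density of diodes. It suffices to show that at most $2N/K^8$ diodes fail, with probability tending to one.

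Condition on everything except the truth tables of the hubs. This fixes the hubs, the signals at the ports and the selected routes, and leaves the entries of the hub tables independent. All runs share one state at time $t_n$, which depends on the hub tables. To remove this dependence, fix an arbitrary state $\xi\in\{0,1\}^N$ in which all clocks have their correct values for time $t_n$. Start every run from $\xi$, and follow it through the window $W=[t_n,t_n+4T]$. We will sum over $\xi$ afterwards. The differences produced in an accumulator do not depend on the choice of $\xi$, because its rule is linear.

A hub is *excited* at time $t$ in the run of $u$ if its input vector differs from that in the reference run. It then reads two different entries, and no run has read either of them earlier in $W$. We conclude:

> **(e)** Fix $\xi$ and a set of distinct hubs, and assign one diode to each. Compare each hub in the run of its diode with the reference run. Given all runs up to time $t\in W$, the excited hubs differ at time $t+1$ independently, each with probability $q$. The other hubs do not differ.

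There are two ways in which a diode can fail. First, say that the hub $w_j$ on its route *blocks* $u$ if it is excited at least $\nu_j$ times in $W$, but fewer than $\nu_{j+1}$ of its first $\lceil\nu_j\rceil$ excitations produce a difference.

By (e), the outcomes of successive excitations at distinct hubs can be extended to independent Bernoulli sequences. Chernoff's bound then shows that $M$ given hubs all block their assigned diodes with probability at most $e^{-M\nu_{h+1}/4}$. A hub lies on the routes of at most $\Omega=K^{2h+1}\le e^{3L^4}$ diodes, while

$$\nu_{h+1}\ge e^{L^5-2L^4}\ge16\,\Omega K^8 .$$

Take $M=\lceil N/(\Omega K^8)\rceil$, and sum over $\xi$, over the set of hubs and over the assigned diodes. The probability that, for some $\xi$, there are $M$ blocking hubs is at most

$$2^N\,2^N\big(\Omega\, e^{-4\Omega K^8}\big)^M\le4^Ne^{-3N}\to0 .$$

Outside this event, at most $\Omega(M-1)\le N/K^8$ diodes are blocked.

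Second, let $S_u$ be the set of times at which $w_h$ differs in the run of $u$. Say that $w_h$ *cancels* $u$ if $S_u\cap[0,t]$ is nonempty and balanced for some $t\in W$. By (b), this set then has more than $2g$ elements. Let $E$ consist of its last $g$ elements, and let $t'$ be the element preceding them.

The set $E$ is determined by $t'$ and $S_u\cap[0,t']$. Indeed, two different completions of size $g$ within $W$ would have a nonempty balanced symmetric difference with at most $2g$ elements, contradicting (b). So, for a given $t'$, cancellation requires differences at $g$ times that are already known at time $t'$. By (e) and $q\le1/2$, this happens at $M$ given hubs, with given diodes and given times $t'$, with probability at most $2^{-gM}$.

A hub is the node $w_h$ of at most $K^2$ diodes. Take $M=\lceil N/K^{10}\rceil$. The probability that, for some $\xi$, there are $M$ cancelling hubs is at most

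$$4^N\big(K^2(4T+1)\,2^{-g}\big)^M\le4^N2^{-KN/2}\to0 .$$

Outside this event, at most $K^2(M-1)\le N/K^8$ diodes are cancelled.

Both bounds hold for all $\xi$ at once, and so for the true state at time $t_n$. Now suppose that $u$ has a usable route and is neither blocked nor cancelled. The accumulator excites $w_1$ at least $\nu_1$ times by time $t_n+2T$. By induction along the route, $w_j$ differs at least $\nu_{j+1}$ times by time $t_n+2T+j$. The diode copies $w_h$ with a delay of one step, so its first difference lies in $[t_n+1,\,t_n+1+3T)$. Balance is invariant under time shifts and there is no cancellation, so its pair of signals is live at one of the three required times. This proves Eq. (6), and hence (d).

It remains to pass from the special perturbations $\iota_n$ to independent flips. Suppose that the root of the tree is a diode, so that it behaves as the top of a source. Fix the tree and the functions. Write the state of the root at time $t$ as a function $F(X)=\pm1$, with Fourier–Walsh coefficients $\hat F(U)$ [18].

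For fixed marks, let $G$ be the average of $F$ over the initial states in $V_n$. The involution $\iota_n$ preserves both the uniform measure and $G$. Therefore

$$\Pr[F(X)\ne F(\iota_nX)]=\tfrac14\|F-F\circ\iota_n\|^2\le\|F-G\|^2=\sum_{U\cap V_n\ne\emptyset}\hat F(U)^2 .$$

Averaged over the marks, this is at most $\sum_U\hat F(U)^2\min\{1,2^{-n}|U|\}$. On the other hand, independent flips change $F$ with probability

$$\frac12\sum_U\hat F(U)^2\big[1-(1-2\delta)^{|U|}\big]\ge\frac14\sum_U\hat F(U)^2\min\{1,2\delta|U|\}.$$

The root is a diode with probability at least $1/K$. So, whenever $2^{-n}\le2\delta$, statement (d) gives

$$\sum_{t_n\le t<t_n+T}D_\delta(t)\ge\frac1{4K^6}.$$

Every sufficiently late interval of $4T$ steps contains one of these windows. The long-time average of $D_\delta$ is thus at least $1/(16K^6T)$, for every $\delta>0$. This completes the proof of (II).

We now turn to the scale-free distribution (3), for which $Q(k)=k^{1-\gamma}/\zeta(\gamma-1,m)$. Take $d=\max\{m,d_*\}$. For $2<\gamma\le3$ we have $\kappa(K,K^2)\to\infty$ as $K\to\infty$, so the network is chaotic at every $p$.

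For $\gamma=3+\epsilon$ with $0<\epsilon\le1$, the constants $A$ and $c_0$ can be chosen to depend only on $m$. Comparison with integrals gives

$$\kappa(1/p,\infty)\le\frac{2p^\epsilon}{\zeta(3,m)\,\epsilon},\qquad\kappa(K,K^2)\ge\frac{K^{-\epsilon}-K^{-2\epsilon}}{2\zeta(2,m)\,\epsilon}.$$

The first expression is at most $1/2$ when $p^\epsilon$ is a small enough multiple of $\epsilon$. In the second, take $K=\lceil\epsilon^{-1/(2\epsilon)}\rceil$. As $\epsilon\to0$ it grows like $\epsilon^{-1/2}$, while $\ln K/\ln\ln K\sim1/(2\epsilon)$. Statements (I) and (II) now give our main result.

> **For every $m\ge1$ there is $c=c(m)>0$ such that, for $\gamma=3+\epsilon$ with $0<\epsilon\le c$, the network (3) is**
> $$\textbf{frozen for }\ p\le(c\epsilon)^{1/\epsilon},\qquad\textbf{chaotic for }\ e^{-c/\epsilon}\le p\le\tfrac12 . \tag{7}$$

Every boundary between the phases thus satisfies

$$p_c=\exp\!\big[-(\gamma-3)^{-1+o(1)}\big],\qquad\gamma\to3^+,$$

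in place of the linear law that follows from Eq. (2). Equivalently, at small $p$ the chaotic phase extends at least to $\gamma=3+c/\ln(1/p)$, and the frozen phase has begun by $\gamma=3+\ln\ln(1/p)/\ln(1/p)$. Equation (2) predicts a strip whose width is only of order $p$.

The failure of Eq. (2) does not require unbounded degrees. Take $Q(K)=3/K$ and share the remaining weight equally between $d_*$ and $d_*+1$. Then $\langle k^2\rangle/\langle k\rangle\le d_*+4$, yet by (II) the network is chaotic at any prescribed $p$ once $K$ is large. So no positive lower bound on the critical bias can be given in terms of this ratio alone.

Hubs also defeat mean-field theory in the contact process, where they store an infection and make the threshold vanish for every $\gamma>3$ [19]. Here the threshold remains positive, because locked nodes stop damage permanently.

Three limitations should be stated. The two bounds on $\ln(1/p_c)$ in Eq. (7) differ by a factor of order $\ln(1/\epsilon)$. We have not shown that the narrow range between them contains only one transition. Finally, the constants and time scales in the proof are far from optimal, so the result concerns the infinite network and makes no prediction for the sizes used in simulations.

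In summary, we have derived conditions for the frozen and chaotic phases of the quenched Kauffman model on undirected random graphs. At small bias, the network is frozen when the nodes of degree above $1/p$ do not percolate. It is chaotic when those with degrees in $[K,K^2]$ do, for some $K\ge p^{-C\ln\ln(1/p)}$ with $C$ a sufficiently large constant. In scale-free networks this replaces the linear mean-field law near $\gamma=3$ by an essential singularity, and determines its exponent.

---

[1] S. A. Kauffman, J. Theor. Biol. **22**, 437 (1969).

[2] B. Derrida and Y. Pomeau, Europhys. Lett. **1**, 45 (1986).

[3] M. Aldana, Physica D **185**, 45 (2003).

[4] D.-S. Lee and H. Rieger, arXiv:cond-mat/0605730.

[5] P. Fronczak, A. Fronczak, and J. A. Hołyst, arXiv:0707.1963.

[6] P. Fronczak and A. Fronczak, arXiv:0712.0882.

[7] A. Pomerance, E. Ott, M. Girvan, and W. Losert, Proc. Natl. Acad. Sci. USA **106**, 8209 (2009).

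[8] S. Squires, E. Ott, and M. Girvan, arXiv:1201.1595.

[9] S. Chatterjee and R. Durrett, arXiv:0911.5339; T. Mountford and D. Valesin, arXiv:1007.0862; S. Chatterjee, arXiv:1310.4474.

[10] J. F. Lynch, Random Struct. Algorithms **6**, 239 (1995).

[11] C. Seshadhri, Y. Vorobeychik, J. R. Mayo, R. C. Armstrong, and J. R. Ruthruff, Phys. Rev. Lett. **107**, 108701 (2011).

[12] R. van der Hofstad, *Random Graphs and Complex Networks*, Vol. 2 (Cambridge University Press, 2024), Chap. 4.

[13] M. Molloy and B. Reed, Random Struct. Algorithms **6**, 161 (1995).

[14] H. Flyvbjerg, J. Phys. A **21**, L955 (1988).

[15] R. M. Karp and M. O. Rabin, IBM J. Res. Dev. **31**, 249 (1987).

[16] D. Unruh, "Random oracles and auxiliary input," in *Advances in Cryptology – CRYPTO 2007* (Springer, 2007).

[17] Á. Backhausz and B. Szegedy, Random Struct. Algorithms **53**, 389 (2018).

[18] R. O'Donnell, *Analysis of Boolean Functions* (Cambridge University Press, 2014), Chaps. 1 and 2.

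[19] S. Chatterjee and R. Durrett, Ann. Probab. **37**, 2332 (2009).
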